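\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}
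\newcommand{\umdim}{\overline{\mathrm{mdim}}_M}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}_M}
\newcommand{\ubox}{\overline{\dim}_B}

\title{Optimal bounds for the metric mean dimension of H\"older maps and homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baraviera, Carvalho and Pessil bounded the metric mean dimension of an $\alpha$-H\"older map of a doubling space by $(1-\alpha)$ times the Assouad spectrum at $\alpha$. We improve this bound, remove the doubling hypothesis, and prove that the new bound is the best possible for the Assouad spectrum of every compact doubling space. As an application, a map with full metric mean dimension on a space of positive finite box dimension has H\"older exponent at most $1/2$, and this value occurs. We then find the optimal bound for $\alpha$-H\"older homeomorphisms of a closed manifold of dimension $D\geq2$, and show that it is attained generically in the H\"older closure of the bi-Lipschitz homeomorphisms. It equals $(1-\alpha)D$ if and only if $\alpha\leq 1-1/D$, which settles a question of the same authors.
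\end{abstract}

\maketitle

\section{Introduction}

When a dynamical system has infinite topological entropy, one may ask how fast its entropy at scale $\ep$ grows compared with $\log(1/\ep)$. This rate is the metric mean dimension of Lindenstrauss and Weiss \cite{LW}. In this article we determine how large it can be under a H\"older condition.

For a map $T$ with Lipschitz constant $L\geq1$ on a compact metric space $(X,d)$, there is the classical estimate (cf. \cite[Theorem 3.2.9]{KH})
\begin{equation}\label{lip}
h_{top}(T)\,\leq\,\ubox(X,d)\,\log L.
\end{equation}
Suppose instead that $T$ is \emph{$\alpha$-H\"older} for some $\alpha\in(0,1)$, meaning that $d(T(x),T(y))\leq C\,d(x,y)^\alpha$ for a constant $C$ and all $x,y$. Already on the interval, the entropy may then be infinite (cf. \cite{Haz}) and the metric mean dimension positive (cf. \cite{ARA}). Baraviera, Carvalho and Pessil \cite{BCP} proved that, if $X$ has finite Assouad dimension, then
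\begin{equation}\label{bcp}
\umdim(X,d,T)\,\leq\,(1-\alpha)\dim_A^\alpha(X,d),
\end{equation}
where $\theta\mapsto\dim_A^\theta(X,d)$ is the Assouad spectrum of Fraser and Yu \cite{FY}. They also gave interval maps for which equality holds. As far as we know, \eqref{bcp} is the best estimate in the literature.

We improve \eqref{bcp} in two settings, and in each of them we show that the resulting bound is optimal. On general metric spaces the gain comes from observing an orbit with a precision that varies in time (see Subsection~\ref{ss:maps}). For homeomorphisms of manifolds it comes from the fact that the boundary of a ball has one dimension less than the ball (see Subsection~\ref{ss:homeos}). The definitions are collected in Section~\ref{prelim}, the proofs occupy Sections~\ref{secA} to~\ref{secD}, and the last section lists some problems left open.

\subsection{H\"older maps and the Assouad spectrum}\label{ss:maps}

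Let $(X,d)$ be a compact metric space of finite upper box dimension. For $s,t>0$, put
$$\psi(s,t)\,=\,\begin{cases}(t-s)\,\dim_A^{s/t}(X,d)&\text{if }s<t\\ 0&\text{if }s\geq t.\end{cases}$$
About $\ep^{-\psi(s,t)}$ balls of radius $\ep^t$ suffice to cover a ball of radius $\ep^s$. If we know a point with precision $\ep^{t}$, then we know its image under an $\alpha$-H\"older map with precision $\ep^{\alpha t}$, and $\psi(\alpha t,t')$ is the cost of refining this to $\ep^{t'}$. The least average cost of keeping a precision of at least $\ep$ is
\begin{equation}\label{Lambda}
\Lambda_\alpha(X,d)\,=\,\inf\Big\{\frac1n\sum_{i=1}^n\psi(\alpha t_i,t_{i+1})\,:\,n\geq1,\ \ t_1,\dots,t_n\geq1,\ \ t_{n+1}=t_1\Big\}.
\end{equation}
This number depends only on $\alpha$ and on the Assouad spectrum of $X$.

\begin{maintheorem}\label{A}
Let $(X,d)$ be a compact metric space of finite upper box dimension and $\alpha\in(0,1)$. Every $\alpha$-H\"older map $T\colon X\to X$ satisfies
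\begin{equation}\label{eqA}
\umdim(X,d,T)\,\leq\,\Lambda_\alpha(X,d)\,\leq\,\inf_{k\in\NN}\,\frac{(1-\alpha^k)\,\dim_A^{\alpha^k}(X,d)}{k\,\alpha^{k-1}}.
\end{equation}
The second inequality is an equality whenever $\theta\mapsto(1-\theta)\dim_A^\theta(X,d)$ is concave.
\end{maintheorem}

The term $k=1$ is the right-hand side of \eqref{bcp}. The next result shows that no smaller bound can be extracted from the Assouad spectrum, whatever this spectrum is.

\begin{maintheorem}\label{B}
Let $(X,d)$ be a compact metric space of finite Assouad dimension and $\alpha\in(0,1)$. There are a compact metric space $(Y,d)$ containing $X$, with the same Assouad spectrum, Assouad dimension and upper box dimension as $X$, and an $\alpha$-H\"older map $T\colon Y\to Y$ such that
$$\lmdim(Y,d,T)\,=\,\umdim(Y,d,T)\,=\,\Lambda_\alpha(X,d).$$
\end{maintheorem}

Some enlargement of $X$ is unavoidable: a countable space may have positive spectrum, though all its continuous maps have zero entropy. In what follows we write
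$$\kappa(\alpha)\,=\,\max_{k\in\NN}\,k\,\alpha^{k-1}.$$
Note that $\kappa(\alpha)=1$ for $\alpha\leq1/2$ and $\kappa(\alpha)>1$ for $\alpha>1/2$.

\begin{example}[Polynomial sequences]\label{ex1}
Given $\lambda>0$, the set $X=\{0\}\cup\{n^{-\lambda}:n\in\NN\}\subset\RR$ has box dimension $b=1/(1+\lambda)$, and $(1-\theta)\dim_A^\theta X=\min\{b,1-\theta\}$ (cf. \cite{FY}). This function is concave. Since $1-\alpha^k\geq k\alpha^{k-1}(1-\alpha)$, with equality for $k=1$, Theorem~\ref{A} gives
$$\Lambda_\alpha(X,|\cdot|)\,=\,\min\{\,b/\kappa(\alpha),\,1-\alpha\,\}.$$
For instance, if $\lambda=3$ and $\alpha=3/4$, the largest metric mean dimension on a space with this spectrum is $4/27$, whereas \eqref{bcp} gives the bound $1/4$.
\end{example}

We also obtain a counterpart of \eqref{lip} which involves the box dimension alone.

\begin{maincorollary}\label{cor1}
If $(X,d)$ is a compact metric space and $T\colon X\to X$ is $\alpha$-H\"older, then
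$$\umdim(X,d,T)\,\leq\,\frac{\ubox(X,d)}{\kappa(\alpha)}\,\leq\,e\,(1-\alpha)\,\ubox(X,d).$$
In particular, $0<\umdim(X,d,T)=\ubox(X,d)<+\infty$ implies $\alpha\leq1/2$. For each $\alpha\in(0,1)$, the first inequality is an equality for some $\alpha$-H\"older map on a compact doubling space of positive upper box dimension.
\end{maincorollary}

The restrictions on maps of full metric mean dimension in \cite{BCP} depend on the Assouad spectrum, and they leave room for any exponent $\alpha<1$ on a suitable space. By Corollary~\ref{cor1}, the exponents that occur are exactly those in $(0,1/2]$.

\subsection{Homeomorphisms of manifolds}\label{ss:homeos}

Let $(X,d)$ be a closed (that is, compact, connected and boundaryless) smooth Riemannian manifold of dimension $D\geq2$. Here both \eqref{bcp} and \eqref{eqA} give the bound $(1-\alpha)D$. For homeomorphisms the right quantity is
$$M_D(\alpha)\,=\,\max_{p\in\NN}\ \frac{1-\alpha^p}{p}\,\min\Big\{D,\ \frac{D-1}{\alpha^p}\Big\}.$$
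As $(1-\alpha^p)/p$ decreases strictly with $p$, we have
\begin{equation}\label{threshold}
M_D(\alpha)=(1-\alpha)D\ \text{ if }\ \alpha\leq1-\tfrac1D,\qquad M_D(\alpha)<(1-\alpha)D\ \text{ if }\ \alpha>1-\tfrac1D.
\end{equation}

\begin{maintheorem}\label{C}
Let $(X,d)$ be a closed manifold of dimension $D\geq2$ and $\alpha\in(0,1)$. Every $\alpha$-H\"older homeomorphism $T\colon X\to X$ satisfies
$$\umdim(X,d,T)\,\leq\,M_D(\alpha).$$
\end{maintheorem}

Nothing beyond continuity is required of $T^{-1}$.

To discuss sharpness, embed $X$ smoothly in some $\RR^m$ and, for $u\colon X\to\RR^m$, let
$$\|u\|_\alpha=\|u\|_\infty+[u]_\alpha,\qquad [u]_\alpha=\sup_{x\neq y}\frac{|u(x)-u(y)|}{d(x,y)^\alpha}.$$
Denote by $\cL_\alpha$ the closure, in this norm, of the set of bi-Lipschitz homeomorphisms of $X$. It is a complete metric space.

Yano \cite{Yano} proved that a $C^0$-generic homeomorphism of $X$ has infinite entropy, and Carvalho, Rodrigues and Varandas \cite{CRV} showed that its upper metric mean dimension is $D$. De Faria, Hazard and Tresser \cite{FHT} extended Yano's theorem to the closure of the bi-Lipschitz homeomorphisms in a H\"older topology (which also controls the inverses). Question~1 of \cite{BCP} asks whether a generic element of $\cL_\alpha$ has upper metric mean dimension $(1-\alpha)D$. We compute the generic value for all $\alpha$ and $D$.

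\begin{maintheorem}\label{D}
Let $(X,d)$ be a closed manifold of dimension $D\geq2$ and $\alpha\in(0,1)$. A generic $T\in\cL_\alpha$ is a homeomorphism and satisfies
$$\umdim(X,d,T)\,=\,M_D(\alpha).$$
\end{maintheorem}

By \eqref{threshold}, the answer to that question is positive if $\alpha\leq1-1/D$ and negative otherwise.

\begin{example}[Surfaces]
For $D=2$ the optimal bound begins as follows:
$$M_2(\alpha)\,=\,\begin{cases}2(1-\alpha)&\text{if }0<\alpha\leq1/2\\ (1-\alpha)/\alpha&\text{if }1/2\leq\alpha\leq(\sqrt5-1)/2\\ 1-\alpha^2&\text{if }(\sqrt5-1)/2\leq\alpha\leq1/\sqrt2.\end{cases}$$
\end{example}

On a manifold, \eqref{bcp} says that $\alpha\leq1-\umdim(X,d,T)/D$. The following estimate is strictly better when $0<\umdim(X,d,T)<1$.

\begin{maincorollary}\label{cor2}
If $T$ is an $\alpha$-H\"older homeomorphism of a closed manifold $X$ of dimension $D\geq2$, then
$$\alpha\,\leq\,\Big(1-\frac1D\Big)^{\umdim(X,d,T)}.$$
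If $\alpha^p=1-1/D$ for some $p\in\NN$, then equality holds for a generic $T\in\cL_\alpha$.
\end{maincorollary}

\section{Preliminaries}\label{prelim}

We use the notation of \cite{BCP}. Throughout, $\NN=\{1,2,\dots\}$ and $B_r(x)$ is an open ball.

\subsection{Metric mean dimension}

For $K\subset X$, let $S(K,d,\ep)$ be the least number of open sets of diameter at most $\ep$ needed to cover $K$. Thus $\ubox(X,d)=\limsup_{\ep\to0^+}\log S(X,d,\ep)/\log(1/\ep)$. Given a continuous map $T\colon X\to X$, set $d_n(x,y)=\max_{0\leq j<n}d(T^j(x),T^j(y))$. By subadditivity,
\begin{equation}\label{hep}
h_\ep(X,d,T)\,:=\,\lim_{n\to+\infty}\frac1n\log S(X,d_n,\ep)\,=\,\inf_{n\geq1}\frac1n\log S(X,d_n,\ep).
\end{equation}
The \emph{upper} and \emph{lower metric mean dimensions} $\umdim(X,d,T)$ and $\lmdim(X,d,T)$ are the upper and lower limits of $h_\ep(X,d,T)/\log(1/\ep)$ as $\ep\to0^+$.

\subsection{Assouad spectrum}

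The \emph{Assouad dimension} $\dim_A(X,d)$ is the infimum of those $a$ for which there is $C$ with $S(B_R(x),d,r)\leq C(R/r)^a$ for all $x$ and all small $0<r<R$. It is finite exactly when $X$ is \emph{doubling}, that is, when each ball is covered by a bounded number of balls of half its radius. The \emph{Assouad spectrum} is given, for $\theta\in(0,1)$, by
\begin{equation}\label{spec}
\dim_A^\theta(X,d)\,=\,\limsup_{\ep\to0^+}\,\sup_{x\in X}\frac{\log S(B_{\ep^\theta}(x),d,\ep)}{(1-\theta)\log(1/\ep)}.
\end{equation}
According to \cite[Proposition 3.1]{FY},
\begin{equation}\label{FYineq}
\ubox(X,d)\,\leq\,\dim_A^\theta(X,d)\,\leq\,\min\Big\{\frac{\ubox(X,d)}{1-\theta},\ \dim_A(X,d)\Big\}.
\end{equation}
Replacing $\ep$ by $\ep^t$ in \eqref{spec}, we get, for $0<s<t$,
\begin{equation}\label{psi}
\psi(s,t)\,=\,\limsup_{\ep\to0^+}\,\sup_{x\in X}\frac{\log S(B_{\ep^s}(x),d,\ep^t)}{\log(1/\ep)}.
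\end{equation}

Assume now that $X$ is doubling. Then \eqref{psi} holds for $s\geq t$ too, since both sides vanish. Hence $\psi$ is non-increasing in $s$, non-decreasing in $t$, and
\begin{equation}\label{triangle}
\psi(cs,ct)=c\,\psi(s,t),\qquad\psi(r,t)\leq\psi(r,s)+\psi(s,t)\qquad\forall\,c,r,s,t>0.
\end{equation}
For the last inequality, cover an $\ep^r$-ball by sets of diameter at most $\ep^s$, each of these by boundedly many $\ep^s$-balls, and each of those by sets of diameter at most $\ep^t$ (cf. \cite[Section 3]{FY}).

\section{Proof of Theorem~\ref{A}}\label{secA}

We first estimate the cost of a finite sequence of precisions.

\begin{lemma}\label{path}
Under the hypotheses of Theorem~\ref{A}, for all $n\geq1$ and $t_1,\dots,t_n\geq1$,
$$n\,\umdim(X,d,T)\,\leq\,\Sigma_n,\qquad\text{where}\quad\Sigma_i=t_1\,\ubox(X,d)+\sum_{l=1}^{i-1}\psi(\alpha t_l,t_{l+1}).$$
\end{lemma}

\begin{proof}
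We claim that, for each $1\leq i\leq n$, there is $c_i\geq1$ such that, as $\ep\to0^+$, the space $X$ is covered by at most $\ep^{-\Sigma_i-o(1)}$ open sets $E$ satisfying
$$\diam T^{l-1}(E)\,\leq\,c_i\,\ep^{t_l}\qquad\forall\,1\leq l\leq i.$$
For $i=1$ this is the definition of the upper box dimension. Suppose that it holds for some $i<n$. By the H\"older condition, each $T^i(E)$ lies in a ball of radius $(c\ep)^{\alpha t_i}$, with $c\geq1$ independent of $\ep$ and $E$. If $\alpha t_i\geq t_{i+1}$, we keep the same cover. Otherwise, by \eqref{psi} at the scale $c\ep$, this ball is covered by at most $\ep^{-\psi(\alpha t_i,t_{i+1})-o(1)}$ open sets $U$ of diameter at most $(c\ep)^{t_{i+1}}$, uniformly in $E$. The sets $E\cap T^{-i}(U)$ form the next cover, and the claim follows.

As all $t_l\geq1$, we obtain $S(X,d_n,c_n\ep)\leq\ep^{-\Sigma_n-o(1)}$. By \eqref{hep},
$$n\,h_{c_n\ep}(X,d,T)\,\leq\,(\Sigma_n+o(1))\log(1/\ep),$$
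and we let $\ep\to0^+$ with $n$ fixed.
\end{proof}

Take $t_1,\dots,t_n$ as in \eqref{Lambda} and apply Lemma~\ref{path} to this sequence repeated $k$ times. This gives
$$\umdim(X,d,T)\,\leq\,\frac{t_1\,\ubox(X,d)}{kn}+\frac1n\sum_{i=1}^n\psi(\alpha t_i,t_{i+1}).$$
Letting $k\to+\infty$ proves the first inequality in \eqref{eqA}.

The right-hand side of \eqref{eqA} equals $\Lambda'=\inf_k\psi(\alpha,\alpha^{1-k})/k$. For the sequence $(t_1,\dots,t_k)=(\alpha^{1-k},\dots,\alpha^{-1},1)$, the last term of the sum in \eqref{Lambda} is $\psi(\alpha,\alpha^{1-k})$ and the others vanish. Hence $\Lambda_\alpha(X,d)\leq\Lambda'$.

Finally, assume that $\varphi(\theta)=(1-\theta)\dim_A^\theta(X,d)$ is concave. We must show that every sum in \eqref{Lambda} is at least $n\Lambda'$. Suppose first that $t_i=\alpha^{-j_i}$ with integers $j_i\geq0$, and put $k_i=j_{i+1}-j_i+1$. Then
$$\psi(\alpha t_i,t_{i+1})\,=\,t_i\,\psi(\alpha,\alpha^{1-k_i})\,\geq\,k_i\,\Lambda',$$
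the inequality being trivial if $k_i\leq0$. Since $\sum_ik_i=n$, this case is proved.

We reduce the general case to this one by rounding. Write $t>0$ as $(1-v)\alpha^{-j}+v\alpha^{-j-1}$ with $j\in\ZZ$ and $v\in[0,1)$. For $u\in[0,1)$, let $\rho_u(t)=\alpha^{-j-1}$ if $v>u$, and $\rho_u(t)=\alpha^{-j}$ otherwise. Each $\rho_u$ is non-decreasing, fixes $1$ and commutes with multiplication by $\alpha$, and $\int_0^1\rho_u(t)\,du=t$. Setting $\varphi(1)=0$ keeps $\varphi$ concave, so $\psi(s,t)=t\,\varphi(s/t)$ is concave on the cone $\{0<s\leq t\}$. By Jensen's inequality,
$$\psi(s,t)\,\geq\,\int_0^1\psi\big(\rho_u(s),\rho_u(t)\big)\,du$$
for $s\leq t$, while both sides vanish for $s>t$. Therefore
$$\sum_{i=1}^n\psi(\alpha t_i,t_{i+1})\,\geq\,\int_0^1\sum_{i=1}^n\psi\big(\alpha\rho_u(t_i),\rho_u(t_{i+1})\big)\,du\,\geq\,n\Lambda'.$$
This completes the proof of Theorem~\ref{A}.\qed

\section{Proof of Theorem~\ref{B}}\label{secB}

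Write $\Lambda=\Lambda_\alpha(X,d)$. If $\Lambda=0$, the identity of $Y=X$ will do, so we assume $\Lambda>0$. We will add to $X$ a sequence of full shifts, whose geometry is prescribed by the function in the next lemma. This function is a version of Ma\~n\'e's action potential \cite{Man97} for the minimization problem \eqref{Lambda}.

\begin{lemma}\label{potential}
There is a non-decreasing function $H\colon(0,+\infty)\to[0,+\infty)$ which vanishes on $(0,\alpha]$ and satisfies
$$H(t)-H(s)\leq\psi(s,t)\quad\forall\,s,t>0,\qquad\qquad H(t)-H(\alpha t)\geq\Lambda\quad\forall\,t\geq1.$$
\end{lemma}

\begin{proof}
Define
$$\widetilde H(t)=\inf\Big\{\sum_{i=0}^{n-1}\big(\psi(\alpha t_i,t_{i+1})-\Lambda\big)+\psi(\alpha t_n,t)\,:\,n\geq0,\ t_0=1,\ t_1,\dots,t_n\geq1\Big\}.$$
By \eqref{Lambda} applied to $t_0,\dots,t_n$, and by \eqref{FYineq}, the sum over $i$ is at least $\Lambda-\psi(\alpha t_n,1)\geq-\ubox(X,d)$. So $\widetilde H$ is finite. It is non-decreasing because each $\psi(s,\cdot)$ is, and $\widetilde H(t)\leq\widetilde H(s)+\psi(s,t)$ by \eqref{triangle}. If $t\geq1$, we may append $t_{n+1}=t$ to any competing sequence; as $\psi(\alpha t,\alpha t)=0$, this yields $\widetilde H(\alpha t)\leq\widetilde H(t)-\Lambda$. In view of the monotonicity of $\psi$, the function $H(t)=\widetilde H(\max\{t,\alpha\})-\widetilde H(\alpha)$ has the required properties.
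\end{proof}

\subsection{The space and the map}

For integers $j\geq1/\Lambda$ and $n\geq1$, set
$$H_j(t)=j\,H(t/j),\qquad\tau_j(n)=\inf\{t>0:H_j(t)\geq n\},\qquad p_j=\lfloor j\Lambda\rfloor.$$
The function $H_j$ is finite and unbounded, so $\tau_j$ is finite, non-decreasing and tends to infinity. Moreover, $H_j$ vanishes on $(0,\alpha j]$, and $H_j(t/\alpha)\geq H_j(t)+p_j$ for $t\geq\alpha j$. Consequently,
\begin{equation}\label{tau}
\tau_j(1)\geq\alpha j,\qquad\tau_j(p_j)\leq j,\qquad\alpha\,\tau_j(n+p_j)\leq\tau_j(n).
\end{equation}

Let $Z_j$ be a copy of $\{0,1\}^\NN$ in which two sequences that first differ at the coordinate $n$ are at distance $2^{-\tau_j(n)}$. Its diameter is at most $2^{-\alpha j}$. Let $Z$ be the disjoint union of the $Z_j$ and a point $*$, with $d(x,y)=2^{-\alpha i}$ whenever $x\in Z_i$, $y\in Z_j\cup\{*\}$ and $i<j$. Then $Z$ is a compact ultrametric space. We take $Y=X\sqcup Z$, each point of $X$ being at distance $\max\{1,\diam X\}$ from each point of $Z$. Define $T$ to be the $p_j$-th power of the shift on $Z_j$, and the identity on $X\cup\{*\}$.

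Let $x,y\in Z_j$ first differ at the coordinate $n$. By \eqref{tau}, if $n>p_j$ then
$$d(T(x),T(y))=2^{-\tau_j(n-p_j)}\leq d(x,y)^\alpha.$$
If $n\leq p_j$, then $d(x,y)\geq2^{-j}$, so $d(T(x),T(y))\leq2^{-\alpha j}\leq d(x,y)^\alpha$. All other distances are preserved by $T$. Thus $T$ is $\alpha$-H\"older.

Two points of $Z_j$ which differ in one of the first $np_j$ coordinates are at $d_n$-distance at least $2^{-j}$. Hence $h_\ep(Y,d,T)\geq p_j\log2$ for $2^{-j-1}\leq\ep<2^{-j}$, and so
\begin{equation}\label{lowerB}
\lmdim(Y,d,T)\,\geq\,\Lambda.
\end{equation}

\subsection{The dimensions of $Y$}

Let $0<s<t$, and let $U$ be a ball of radius $2^{-s}$ in $Z$. Any two points of $U$ are at distance less than $2^{-s}$. So the points of $U\cap Z_j$ share all the coordinates $n$ with $\tau_j(n)\leq s$. On the other hand, prescribing the coordinates with $\tau_j(n)<t$ defines an open subset of $Z_j$ of diameter at most $2^{-t}$. If $s<\tau_j(n)<t$, then $H_j(s)<n\leq H_j(t)$. Since $H_j(t)-H_j(s)\leq\psi(s,t)$ by homogeneity, we get
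$$S(U\cap Z_j,d,2^{-t})\,\leq\,2^{1+\psi(s,t)}.$$
Either $U$ lies in a single $Z_j$, or it meets only those $Z_j$ with $\alpha j>s$. At most $1+(t-s)/\alpha$ indices satisfy $s<\alpha j<t$, and the open set $\{*\}\cup\bigcup_{\alpha j\geq t}Z_j$ has diameter at most $2^{-t}$. Therefore
$$S(U,d,2^{-t})\,\leq\,\Big(2+\frac{t-s}{\alpha}\Big)\,2^{1+\psi(s,t)}.$$
Taking $s=\theta t$ gives $\dim_A^\theta(Z,d)\leq\dim_A^\theta(X,d)$. Using $\psi(s,t)\leq(t-s)\dim_A(X,d)$ gives $\dim_A(Z,d)\leq\dim_A(X,d)$. So $X$ and $Y$ have the same Assouad spectrum and Assouad dimension. Letting $\theta\to0^+$ in \eqref{FYineq}, they also have the same upper box dimension. In particular $\Lambda_\alpha(Y,d)=\Lambda$, and Theorem~\ref{B} follows from \eqref{lowerB} and Theorem~\ref{A}.\qed

\subsection{Proof of Corollary~\ref{cor1}}

We may assume $\ubox(X,d)<+\infty$. The first inequality follows from \eqref{eqA} and \eqref{FYineq}. For the second, choose $k\in\NN$ with $\frac{k-1}{k}\leq\alpha<\frac{k}{k+1}$. The function $x\mapsto k(1-x)x^{k-1}$ decreases on this interval, so
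$$(1-\alpha)\,\kappa(\alpha)\,\geq\,\Big(\frac{k}{k+1}\Big)^k\,>\,\frac1e.$$
For the last assertion, apply Theorem~\ref{B} to the space of Example~\ref{ex1} with $b\leq1-\alpha$.\qed

\section{Proof of Theorem~\ref{C}}\label{secC}

The next lemma bounds the entropy of a homeomorphism using only the boundaries of the elements of a cover. Its proof pulls a connected set back until it ceases to be small, a device familiar from Ma\~n\'e's work on expansive homeomorphisms \cite{Man79}.

\begin{lemma}\label{boundary}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$, and let $\cU$ be a finite cover of $X$ by connected open sets of diameter at most $\ep$. Suppose that, for every $p\geq1$ and $U\in\cU$, the set $T^p(\partial U)$ meets at most $N_p\geq1$ elements of $\cU$. Then
$$h_\ep(X,d,T)\,\leq\,\log2+\sup_{p\geq1}\frac{\log N_p}{p}.$$
\end{lemma}

\begin{proof}
Denote the supremum by $h$ and fix $n\geq1$. To each $x\in X$ we assign times $n=n_0>n_1>\dots>n_k\geq0$ and sets $U_0,\dots,U_k\in\cU$ with $T^{n_l}(x)\in U_l$, as follows. Choose any $U_0$ containing $T^n(x)$. Given $n_l$ and $U_l$, let $n_{l+1}$ be the largest integer $i\in[0,n_l)$ such that $T^{i-n_l}(U_l)$ is contained in no element of $\cU$, and choose any $U_{l+1}$ containing $T^{n_{l+1}}(x)$. If there is no such $i$, we stop.

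The open set $E=\bigcap_{l=0}^kT^{-n_l}(U_l)$ contains $x$. For each $0\leq i\leq n$, the set $T^i(E)$ lies in an element of $\cU$. Indeed, this is clear if $i$ is one of the chosen times. Otherwise $T^i(E)\subset T^{i-n_l}(U_l)$, where $n_l$ is the smallest chosen time exceeding $i$, and the latter set lies in an element of $\cU$ by construction. So $E$ has $d_{n+1}$-diameter at most $\ep$, and it remains to count the sequences $(n_l,U_l)_l$ that occur.

Let $l<k$ and $p=n_l-n_{l+1}$. The set $T^{-p}(U_l)$ is connected, meets $U_{l+1}$ and is not contained in it. Hence it meets $\partial U_{l+1}$, that is, $U_l$ meets $T^p(\partial U_{l+1})$. Thus, once the times and $U_{l+1}$ are known, there are at most $N_p\leq e^{ph}$ possibilities for $U_l$. There are at most $2^n$ choices for the times and $\#\cU$ for $U_k$. We conclude that $S(X,d_{n+1},\ep)\leq2^n\,\#\cU\,e^{nh}$.
\end{proof}

Now let $X$ be a closed manifold of dimension $D$. For small $\ep$, let $\cU$ consist of the balls of radius $\ep$ centered at the points of a maximal $\ep$-separated set. These balls are connected and cover $X$. There is $C\geq1$, depending only on $X$, such that:
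\begin{itemize}
\item[(i)] a set of diameter at most $R$ meets at most $C(1+R/\ep)^D$ elements of $\cU$;
\item[(ii)] for $U\in\cU$ and $0<\delta\leq\ep$, the sphere $\partial U$ is covered by at most $C(\ep/\delta)^{D-1}$ sets of diameter at most $\delta$.
\end{itemize}
Item (i) follows by comparing volumes. Item (ii) holds because the exponential maps are uniformly Lipschitz on small balls.

Fix $p$ and put $\beta=\alpha^p$. The map $T^p$ is $\beta$-H\"older. So $T^p(\partial U)$ has diameter $O(\ep^\beta)$ and, by (i), it meets $O(\ep^{-D(1-\beta)})$ elements of $\cU$. Besides, by (ii) with $\delta=\ep^{1/\beta}$, it is covered by $O(\ep^{-(D-1)(1-\beta)/\beta})$ sets of diameter $O(\ep)$, each of which meets $O(1)$ elements of $\cU$. The implied constants depend on $T$ and $p$, but not on $\ep$. Hence we may take
$$N_p\,=\,C_p\,\ep^{-p\,M_D(\alpha)}.$$
Given $p_0\in\NN$, we use this value for $p\leq p_0$, and $N_p=\#\cU=O(\ep^{-D})$ for $p>p_0$. Lemma~\ref{boundary}, at the scale $2\ep$, gives
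$$\umdim(X,d,T)\,\leq\,\max\{M_D(\alpha),\,D/p_0\}.$$
Taking $p_0$ large finishes the proof of Theorem~\ref{C}.\qed

\begin{remark}
The same argument improves \eqref{lip}. If the homeomorphism $T$ has Lipschitz constant $L\geq1$, then (ii) with $\delta=\ep L^{-p}$ allows $N_p=2^DC^2L^{p(D-1)}$. So $h_{top}(T)\leq\log(2^{D+1}C^2)+(D-1)\log L$. Applying this to $T^k$ and letting $k\to+\infty$, we get
$$h_{top}(T)\,\leq\,(D-1)\log L.$$
For $C^1$ diffeomorphisms, this is a well-known consequence of Ruelle's inequality \cite{Rue}.
\end{remark}

\section{Proof of Theorem~\ref{D}}\label{secD}

As in \cite{Yano,FHT,CRV}, we create a periodic orbit and insert a persistent horseshoe along it. Our horseshoe takes $p$ iterates, where $p$ realizes the maximum in $M_D(\alpha)$. A cube of size about $\ep^{\alpha^p}$ is folded into a thin neighbourhood of a $(D-1)$-dimensional disc of size $\ep$. Then $p$ successive $\alpha$-H\"older maps spread small pieces of this disc over the cube again.

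On $\RR^D$ we use the maximum norm, and we write $I=[-1,1]^D$ and $\pi(x)=(x_1,\dots,x_{D-1},0)$. A map is \emph{supported} in a set if it is the identity outside that set. We will often use the inequality
\begin{equation}\label{interp}
[u]_\alpha\,\leq\,(2\|u\|_\infty)^{1-\alpha}\,\Lip(u)^\alpha.
\end{equation}
We also recall that, as $D\geq2$, the ordered $N$-tuples of distinct points in an open cube form a connected manifold. A smooth path of such tuples is induced by a time-dependent vector field, with compact support in the cube, which is constant in space near each moving point. So any tuple is sent to any other by a diffeomorphism supported in the cube which is a translation near each of the $N$ points.

\subsection{Two local models}

The first model folds with a bounded Lipschitz constant.

\begin{lemma}\label{fold}
Let $r,\delta>0$ and let $\omega\colon[-r,r]\to[-r,r]$ be $1$-Lipschitz. There is a bi-Lipschitz homeomorphism $F$ of $\RR^D$, supported in $2rI$, such that $\Lip(F)\leq6^{2D-1}$ and
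$$\big|F(x)-\big(\omega(x_1),\dots,\omega(x_{D-1}),0\big)\big|\,\leq\,\delta\qquad\forall\,x\in rI.$$
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. Fix $\gamma\in(0,1)$. For $a\in[-1,1]$, let $\ell_a\colon\RR\to\RR$ be the continuous function which equals $(1-\gamma)a+\gamma t$ on $[-1,1]$, is the identity outside $[-2,2]$, and is affine on $[-2,-1]$ and on $[1,2]$. Its slopes lie in $[\gamma,3]$, it is $1$-Lipschitz in $a$, and $|\ell_a(t)-t|\leq2$. Let $\zeta\colon\RR^{D-1}\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-1,1]^{D-1}$ and to $0$ outside $[-2,2]^{D-1}$.

Fix an index $k$, denote by $\hat x$ the vector of the coordinates other than $x_k$, and let $v\colon\RR^{D-1}\to[-1,1]$ be $1$-Lipschitz. Consider the map which keeps $\hat x$ and replaces $x_k$ by
$$x_k+\zeta(\hat x)\big(\ell_{v(\hat x)}(x_k)-x_k\big).$$
It is $6$-Lipschitz, and the new coordinate increases in $x_k$ with slope at least $\gamma$. So it is a bi-Lipschitz homeomorphism, supported in $2I$. It sends $I$ into $I$, and there it differs by at most $2\gamma$ from the substitution $x_k\leftarrow v(\hat x)$, which is a $1$-Lipschitz self-map of $I$.

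Compose the maps associated with the following $2D-1$ substitutions, in this order (the functions on the right being extended by truncating their arguments):
\begin{gather*}
x_D\leftarrow\omega(x_{D-1}),\quad\dots,\quad x_2\leftarrow\omega(x_1),\\
x_1\leftarrow x_2,\quad\dots,\quad x_{D-1}\leftarrow x_D,\quad x_D\leftarrow0.
\end{gather*}
The exact substitutions send $x\in I$ to $(\omega(x_1),\dots,\omega(x_{D-1}),0)$. The accumulated error is at most $2(2D-1)\gamma$, which is less than $\delta$ for small $\gamma$.
\end{proof}

By a \emph{system of ratio $\rho$} we mean a family of maps $f_i(x)=\rho x+c_i$, $1\leq i\leq N$, with $\rho>0$, such that the cubes $f_i(I)$ are pairwise disjoint and contained in $\frac12I$. For a word $w\in\{1,\dots,N\}^n$ we write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. The second model uses the self-similar construction by which Gehring and V\"ais\"al\"a \cite{GV} distorted the dimension of Cantor sets.

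\begin{lemma}\label{spread}
Let $(f_i)_{i\leq N}$ and $(g_i)_{i\leq N}$ be systems of ratios $\rho$ and $\rho^\alpha$. There is $C>0$ such that, for all $n\geq1$ and $0<r<r'$, some bi-Lipschitz homeomorphism $G$ of $\RR^D$, supported in $2r'I$, satisfies $[G-\id]_\alpha\leq C\,r'r^{-\alpha}$ and
$$G\big(r f_w(y)\big)\,=\,r'g_w(y)\qquad\forall\,y\in I,\ \ \forall\,w\in\{1,\dots,N\}^n.$$
\end{lemma}

\begin{proof}
There is a diffeomorphism $\phi$ supported in $I$ with $\phi\circ f_i=g_i$ on $I$ for all $i$. To build it, shrink the cubes $f_i(I)$ homothetically about their centers, using radial vector fields cut off near each cube. Next, translate the resulting tiny cubes to the centers of the $g_i(I)$, as recalled above. Finally, undo the analogous shrinking of the $g_i(I)$.

Let $\Phi_0=\id$, and let $\Phi_{k+1}$ equal $g_i\circ\Phi_k\circ f_i^{-1}$ on each $f_i(I)$ and $\phi$ elsewhere. By induction, $\Phi_k$ is a bi-Lipschitz homeomorphism supported in $I$, and $\Phi_k\circ f_w=g_w$ on $I$ for all words of length $k$. The differences $\Delta_k=\Phi_{k+1}-\Phi_k$ satisfy $\Delta_{k+1}=\rho^\alpha\Delta_k\circ f_i^{-1}$ on $f_i(I)$, and $\Delta_{k+1}=0$ elsewhere. Hence $\|\Delta_k\|_\infty\leq C\rho^{\alpha k}$ and $\Lip(\Delta_k)\leq C\rho^{(\alpha-1)k}$, and so
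$$\sum_{k\geq0}|\Delta_k(x)-\Delta_k(y)|\,\leq\,C\sum_{\rho^k>|x-y|}\rho^{(\alpha-1)k}|x-y|+2C\sum_{\rho^k\leq|x-y|}\rho^{\alpha k}\,\leq\,C'|x-y|^\alpha.$$
Thus $\Phi(x)=r'\Phi_n(x/r')$ satisfies $[\Phi-\id]_\alpha\leq C'(r')^{1-\alpha}$, with $C'$ independent of $n$.

Let $\lambda$ be the piecewise affine homeomorphism of $[0,+\infty)$ which is linear on $[0,r]$ with $\lambda(r)=r'$, affine on $[r,2r']$, and the identity beyond $2r'$. The bi-Lipschitz homeomorphism $E(x)=\lambda(|x|)\,x/|x|$ is supported in $2r'I$, multiplies by $r'/r$ on $rI$, and satisfies $\Lip(E)\leq3r'/r$ and $\|E-\id\|_\infty\leq r'$. Take $G=\Phi\circ E$. Then $G(rf_w(y))=r'g_w(y)$ and, by \eqref{interp},
$$[G-\id]_\alpha\,\leq\,[\Phi-\id]_\alpha\,\Lip(E)^\alpha+[E-\id]_\alpha\,\leq\,C''\,r'r^{-\alpha}.\qedhere$$
\end{proof}

\subsection{A periodic orbit with a good return map}

The first step of the next proof is a simple case of the H\"older closing lemma of \cite{FHT}.

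\begin{lemma}\label{closing}
Let $p\in\NN$. Every bi-Lipschitz homeomorphism of $X$ is a $\|\cdot\|_\alpha$-limit of bi-Lipschitz homeomorphisms $T$ with the following property. There is a smooth local parametrization $\chi$ of $X$ such that $\chi(0)$ is periodic, its least period $P$ is a multiple of $p$, and $R=\chi^{-1}\circ T^P\circ\chi$ is differentiable at $0$ with derivative $J=\operatorname{diag}(1,\dots,1,\pm1)$.
\end{lemma}

\begin{proof}
We replace the given map $T$ three times by a map $\xi\circ T$, where $\xi$ is a diffeomorphism. In each step the support of $\xi$ can be made arbitrarily small while $\Lip(\xi)$ stays bounded. By \eqref{interp}, the perturbation is then arbitrarily small in $\|\cdot\|_\alpha$. We identify a diffeomorphism supported in a chart with its expression in that chart.

\smallskip
\noindent\textbf{Step 1:} \emph{A periodic point.} Suppose that $T$ has none. In a long orbit segment $x_0,\dots,x_k$, choose $i<j$ minimizing $\delta=d(x_i,x_j)$. By compactness, $\delta\to0$ as $k\to+\infty$. The other points of the segment are at distance at least $\delta/2$ from the minimal geodesic joining $x_j$ to $x_i$. Take $\xi$ with $\xi(x_j)=x_i$, supported in the $\delta/4$-neighbourhood of this geodesic. A rotated and rescaled copy of a fixed diffeomorphism, in normal coordinates at $x_j$, serves. Then $x_i$ is periodic for $\xi\circ T$.

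\smallskip
\noindent\textbf{Step 2:} \emph{Period and differentiability.} Let $R$ be the return map at a point of least period $P_0$, in a smooth chart centered at that point. It is $K$-bi-Lipschitz near $0$ for some $K\geq1$. By Rademacher's theorem, for small $r$ there are $(r/p)$-separated points $y_1,\dots,y_p\in rI$ at which $R$ is differentiable. Choose $\xi$ supported in $2KrI$ with $\xi(R(y_i))=y_{i+1}$, where $y_{p+1}=y_1$.

We can keep $\Lip(\xi)$ bounded as $r\to0^+$. Indeed, after scaling by $1/(Kr)$, both tuples lie in the compact set of $1/(K^2p)$-separated $p$-tuples in $I$. Nearby tuples in this set are related by diffeomorphisms which are $C^1$-close to the identity, so up to such corrections finitely many diffeomorphisms suffice.

For small $r$, the iterates of $2KrI$ of orders $1,\dots,P_0-1$ avoid the support of $\xi$. So $y_1$ has least period $pP_0$ for the new map, and its return map $(\xi\circ R)^p$ is differentiable at $y_1$. The derivative $A$ is invertible, since this map is bi-Lipschitz.

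\smallskip
\noindent\textbf{Step 3:} \emph{The derivative.} Center the chart at $y_1$ and choose the sign in $J$ so that $\det(JA^{-1})>0$. As the group of matrices with positive determinant is connected, there is a compactly supported diffeomorphism $\xi_1$ fixing $0$ whose derivative at $0$ is $JA^{-1}$. Use $\xi(x)=r\,\xi_1(x/r)$ with $r$ small. This keeps the periodic orbit and changes the derivative of the return map to $J$.
\end{proof}

\subsection{Persistent horseshoes}

\begin{proposition}\label{horseshoe}
Let $p\in\NN$, $\beta=\alpha^p$ and $0<\sigma<\min\{D,(D-1)/\beta\}$. Given a bi-Lipschitz homeomorphism $T$ of $X$ and $\gamma>0$, there are a bi-Lipschitz homeomorphism $T'$ with $\|T'-T\|_\alpha<\gamma$ and a number $\ep'\in(0,\gamma)$ such that
$$h_{\ep'}(X,d,\widetilde T)\,\geq\,\frac{(1-\beta)\,\sigma}{p}\,\log(1/\ep')$$
for every continuous map $\widetilde T\colon X\to X$ sufficiently close to $T'$ in the uniform metric.
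\end{proposition}

\begin{proof}
We may assume that $T$, $\chi$, $P$ and $R$ are as in Lemma~\ref{closing}. Put $\chi_i=T^{i-1}\circ\chi$ for $1\leq i\leq P$, and read the index $i$ modulo $P$. Fix a cube $\Omega$ centered at $0$ on which all the $\chi_i$ are defined, have pairwise disjoint images, and are $K$-bi-Lipschitz for some $K\geq1$. Near $0$,
\begin{equation}\label{charts}
R_i\,:=\,\chi_{i+1}^{-1}\circ T\circ\chi_i\,=\,\begin{cases}R&\text{if }i\equiv0\pmod P\\ \id&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\noindent\textbf{Step 1:} \emph{The perturbation.} Fix $s$ with $\sigma<s<\min\{D,(D-1)/\beta\}$. For an integer $q\geq2$, put $N=\lceil q^s\rceil$ and $\rho_j=q^{-\alpha^{j-p}}$ for $0\leq j\leq p$. Thus $\rho_0=q^{-1/\beta}$, $\rho_j=\rho_{j-1}^\alpha$ and $\rho_p=1/q$. By the choice of $s$, we can fix $q$ so large that there are $N$ distinct points $a_i\in4\ZZ^D$ with $|a_i|\leq q/2-1$, and $N$ distinct points $b_i\in4\ZZ^{D-1}\times\{0\}$ with $|b_i|\leq q^{1/\beta}/2-1$. Then
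$$f_{0,i}(y)=\rho_0\,(y+b_i),\qquad f_{j,i}(y)=\rho_j\,y+a_i/q\quad(1\leq j\leq p)$$
define systems of ratios $\rho_0,\dots,\rho_p$. For a word $w$ of length $n$, the last coordinate of $f_{0,w}(y)$ is $\rho_0^n\,y_D$. Besides, $f_{p,w}(y)=q^{-n}(y+a_w)$, where the $a_w$ are distinct points of $4\ZZ^D$.

We will choose $\eta\in(0,1)$ small and afterwards $n$ large. Constants denoted by $C$ depend on neither of them. Set
$$r_j=\eta^{1/(1-\alpha)}\,q^{-n\alpha^j/(1-\beta)}\quad(0\leq j\leq p),\qquad\ep=r_0.$$
Then $r_0<\dots<r_p=q^n\ep$ and $r_j=\eta\,r_{j-1}^\alpha$, and $r_p\to0$ as $n\to+\infty$. Consider the following homeomorphisms, all supported in $2r_pI$.
\begin{itemize}
\item For $1\leq j\leq p$, the map $G_j$ is given by Lemma~\ref{spread} for the systems $(f_{j-1,i})_i$ and $(f_{j,i})_i$, with $r=r_{j-1}$ and $r'=r_j$. Thus $[G_j-\id]_\alpha\leq C\eta$.
\item $F$ is given by Lemma~\ref{fold} with $r=r_p$, $\delta=\ep/16$ and the $4\ep$-periodic function $\omega$ which equals $t$ on $[-\ep,\ep]$ and $2\ep-t$ on $[\ep,3\ep]$.
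\item $V$ is given by Lemma~\ref{fold} with $r=2\ep$, $\delta=\ep\rho_0^n/16$ and $\omega(t)=t$.
\end{itemize}
The homeomorphism $G=G_p\circ\dots\circ G_1$ satisfies, for $y\in I$ and words $w$ of length $n$,
\begin{equation}\label{Geq}
G\big(\ep f_{0,w}(y)\big)\,=\,r_pf_{p,w}(y)\,=\,\ep\,(y+a_w).
\end{equation}
The cubes $Q_w=\ep(I+a_w)$ lie in $r_pI$, at distance at least $2\ep$ from each other.

For large $n$ we transfer these maps to $X$. On $\chi_i(\Omega)$, let
\begin{align*}
\cF&=\chi_i\circ F\circ\chi_i^{-1}&&\text{if }i\equiv0\pmod p,\\
\cV&=\chi_i\circ V\circ\chi_i^{-1}&&\text{if }i\equiv1\pmod p,\\
\cG&=\chi_i\circ G_j\circ\chi_i^{-1}&&\text{if }i\equiv j\pmod p,\quad1\leq j\leq p,
\end{align*}
and let each of the three maps be the identity elsewhere. This makes sense because $p$ divides $P$. We define the bi-Lipschitz homeomorphism
$$T'\,=\,\cG\circ\cV\circ T\circ\cF.$$

\smallskip
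\noindent\textbf{Step 2:} \emph{The size of the perturbation.} Each of $\cF,\cV,\cG$ moves points by at most $Cr_p$, which controls their difference quotients at pairs with $d(x,y)\geq r_p$. If $d(x,y)<r_p$ and $n$ is large, then either $x$ and $y$ are both fixed by the three maps, or they lie in the same $\chi_i(\Omega)$, where we can compute in the chart. It follows that $\Lip(\cF)\leq C$ and $\Lip(\cV)\leq C$. For the pairs with $d(x,y)<r_p$ we also get
$$d(\cG(x),\cG(y))+d(x,y)\,\leq\,C\big(d(x,y)+\eta\,d(x,y)^\alpha\big)\,\leq\,C\big(r_p^{1-\alpha}+\eta\big)\,d(x,y)^\alpha.$$
Hence $\|\cG-\id\|_\alpha\leq C(r_p^{1-\alpha}+\eta)$.

The map $T_1=\cV\circ T\circ\cF$ satisfies $\Lip(T_1)\leq C$ and $\|T_1-T\|_\infty\leq Cr_p$. Writing $T'-T=(\cG-\id)\circ T_1+(T_1-T)$ and using \eqref{interp}, we obtain
$$\|T'-T\|_\alpha\,\leq\,C\big(r_p^{1-\alpha}+\eta\big).$$
We fix $\eta$ so that this is less than $\gamma$ for all large $n$.

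\smallskip
\noindent\textbf{Step 3:} \emph{The $p$-th iterate.} Let $i$ be a multiple of $p$, $y\in I$, and $z=F(\ep(y+a_w))$. Since $\omega$ is $4\ep$-periodic, $|z-\ep\pi(y)|\leq\ep/16$. For large $n$ we have $|R(x)-Jx|\leq\ep/16$ on $2\ep I$, and $J$ is an isometry fixing $\ep\pi(y)$. So in both cases of \eqref{charts} we have $|R_i(z)-\ep\pi(y)|\leq\ep/8$. Consequently, $V(R_i(z))$ is within $3\ep/16$ of $\ep\pi(y)$, and its last coordinate has absolute value at most $\ep\rho_0^n/16$.

By \eqref{charts} and the definition of $T'$,
$$\chi_{i+p}^{-1}\circ(T')^p\circ\chi_i\,=\,G\circ V\circ R_i\circ F\qquad\text{on each }Q_w.$$
Once $n$ is fixed, there are finitely many pairs $(i,w)$. Therefore, for every continuous $\widetilde T$ uniformly close enough to $T'$, we can write
\begin{equation}\label{model}
G^{-1}\circ\chi_{i+p}^{-1}\circ\widetilde T^p\circ\chi_i\big(\ep(y+a_w)\big)\,=\,\ep\big(\pi(y)+u_{i,w}(y)\big)\qquad\forall\,y\in I,
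\end{equation}
where $u_{i,w}\colon I\to\RR^D$ is continuous and
\begin{equation}\label{errors}
|u_{i,w}(y)|\leq1/2,\qquad|u_{i,w}(y)_D|\leq\rho_0^n.
\end{equation}

\smallskip
\noindent\textbf{Step 4:} \emph{All itineraries occur.} We use a fixed point argument of the kind employed for covering relations (cf. \cite{ZG}). Given words $w_0,\dots,w_k$ of length $n$, write $u_l=u_{lp,w_l}$. Define a map $(y^0,\dots,y^k)\mapsto(z^0,\dots,z^k)$ on $I^{k+1}$ by $z^0_D=0$, $\pi(z^k)=0$ and, for $0\leq l<k$,
$$\pi(z^l)=\pi\big(f_{0,w_{l+1}}(y^{l+1})-u_l(y^l)\big),\qquad z^{l+1}_D=\rho_0^{-n}\,u_l(y^l)_D.$$
By \eqref{errors} and the inclusion $f_{0,w}(I)\subset\frac12I$, this is a continuous self-map of $I^{k+1}$. Brouwer's theorem provides a fixed point, and at that point
$$\pi(y^l)+u_l(y^l)\,=\,f_{0,w_{l+1}}(y^{l+1})\qquad\forall\,0\leq l<k.$$
By \eqref{Geq} and \eqref{model}, the points $x_l=\chi_{lp}(\ep(y^l+a_{w_l}))\in\chi_{lp}(Q_{w_l})$ satisfy $\widetilde T^p(x_l)=x_{l+1}$.

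Different choices of $(w_0,\dots,w_k)$ give points $x_0$ at $d_{kp+1}$-distance at least $2\ep/K$. With $\ep'=\ep/K$ we deduce that $S(X,d_{kp+1},\ep')\geq N^{n(k+1)}$ for all $k$. Thus
$$h_{\ep'}(X,d,\widetilde T)\,\geq\,\frac{s}{p}\,n\log q,\qquad\text{while}\qquad\log(1/\ep')\,=\,\frac{n\log q}{1-\beta}+\log\big(K\eta^{-1/(1-\alpha)}\big).$$
Since $s>\sigma$ and $\eta$ is fixed, the proposition follows by taking $n$ large.
\end{proof}

\subsection{End of the proof}

For $\ell\in\NN$, let $\mathcal O_\ell$ be the interior, in $\cL_\alpha$, of the set of maps $T$ such that
$$h_\ep(X,d,T)\,\geq\,\big(M_D(\alpha)-1/\ell\big)\log(1/\ep)\qquad\text{for some }\ep<1/\ell.$$
Apply Proposition~\ref{horseshoe} with $p$ realizing the maximum in $M_D(\alpha)$ and $\sigma$ close to $\min\{D,(D-1)/\alpha^p\}$. It shows that $\mathcal O_\ell$ is dense in $\cL_\alpha$.

Let $\mathcal I_\ell$ be the set of $T\in\cL_\alpha$ such that $T(x)\neq T(y)$ whenever $d(x,y)\geq1/\ell$. It is open by compactness, and dense because it contains the bi-Lipschitz homeomorphisms. Every element of $\cL_\alpha$ is onto, being a uniform limit of surjections. So each $T$ in the residual set $\bigcap_\ell(\mathcal O_\ell\cap\mathcal I_\ell)$ is an $\alpha$-H\"older homeomorphism with $\umdim(X,d,T)\geq M_D(\alpha)$. Theorem~\ref{C} gives the reverse inequality.\qed

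\subsection{Proof of Corollary~\ref{cor2}}

We have $M_D(\alpha)=\log(1/\alpha)\,\max_pg(\alpha^p)$, where
$$g(\beta)\,=\,\frac{1-\beta}{\log(1/\beta)}\,\min\Big\{D,\frac{D-1}{\beta}\Big\}.$$
On $(0,1)$, the function $(1-\beta)/\log(1/\beta)$ increases and $(\beta^{-1}-1)/\log(1/\beta)$ decreases. So $g$ attains its maximum at $\beta_0=1-1/D$, where it equals $1/\log(1/\beta_0)$. Hence $M_D(\alpha)\leq\log\alpha/\log\beta_0$, with equality if $\alpha^p=\beta_0$ for some $p$. The corollary now follows from Theorems~\ref{C} and~\ref{D}.\qed

\section{Open questions}

The folding maps of Lemma~\ref{fold} contract very strongly, so the proof of Theorem~\ref{D} gives no control on inverses.

\begin{question}
What is the optimal bound in Theorem~\ref{C} if $T^{-1}$ is also $\alpha$-H\"older? Is it attained generically in the bi-H\"older topology of \cite{FHT}?
\end{question}

The extremal maps of Theorem~\ref{B} act on spaces built for the purpose.

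\begin{question}
For which spaces $X$ is $\Lambda_\alpha(X,d)$ the supremum of the upper metric mean dimensions of the $\alpha$-H\"older maps of $X$ itself? What is this supremum on a Bedford--McMullen carpet?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARA} J. M. Acevedo, S. Roma\~na and R. Arias. \emph{H\"older continuous maps on the interval with positive metric mean dimension.} Rev. Colombiana Mat. 57 (2023); arXiv:2212.09842.

\bibitem{BCP} A. Baraviera, M. Carvalho and G. Pessil. \emph{Metric mean dimension, H\"older regularity and Assouad spectrum.} J. Fractal Geom. 13 (2026), 293--320; arXiv:2407.15774.

\bibitem{CRV} M. Carvalho, F. B. Rodrigues and P. Varandas. \emph{Generic homeomorphisms have full metric mean dimension.} Ergodic Theory Dynam. Systems 42 (2022), 40--64.

\bibitem{FHT} E. de Faria, P. Hazard and C. Tresser. \emph{Genericity of infinite entropy for maps with low regularity.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 601--664.

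\bibitem{FY} J. M. Fraser and H. Yu. \emph{New dimension spectra: finer information on scaling and homogeneity.} Adv. Math. 329 (2018), 273--328.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a. \emph{Hausdorff dimension and quasiconformal mappings.} J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{Haz} P. Hazard. \emph{Maps in dimension one with infinite entropy.} Ark. Mat. 58 (2020), 95--119.

\bibitem{KH} A. Katok and B. Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems.} Cambridge University Press, 1995.

\bibitem{LW} E. Lindenstrauss and B. Weiss. \emph{Mean topological dimension.} Israel J. Math. 115 (2000), 1--24.

\bibitem{Man79} R. Ma\~n\'e. \emph{Expansive homeomorphisms and topological dimension.} Trans. Amer. Math. Soc. 252 (1979), 313--319.

\bibitem{Man97} R. Ma\~n\'e. \emph{Lagrangian flows: the dynamics of globally minimizing orbits.} Bol. Soc. Brasil. Mat. 28 (1997), 141--153.

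\bibitem{Rue} D. Ruelle. \emph{An inequality for the entropy of differentiable maps.} Bol. Soc. Brasil. Mat. 9 (1978), 83--87.

\bibitem{Yano} K. Yano. \emph{A remark on the topological entropy of homeomorphisms.} Invent. Math. 59 (1980), 215--220.

\bibitem{ZG} P. Zgliczy\'nski and M. Gidea. \emph{Covering relations for multidimensional dynamical systems.} J. Differential Equations 202 (2004), 32--58.

\end{thebibliography}

\end{document}
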